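\documentclass[pre,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\po}{{\rm po}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\proof}{\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Semiclassical Quantization by Harmonic Inversion: Optimal Accuracy from Short Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard algorithms for harmonic inversion need a periodic orbit signal of twice the Heisenberg length, and resummed spectral determinants need half the Heisenberg length. We present two algorithms that use only a fraction $\frac12-\alpha$ of it and determine their accuracy for small $\alpha$. Assuming the Riemann hypothesis, the primes up to $T^{1/2-\alpha}$ give Hardy's function at most heights near $T$ with relative error at most $\alpha^{1-o(1)}$, and they locate most Riemann zeros to a small fraction of the mean spacing. For quantum maps from the circular orthogonal and unitary ensembles, the error of the levels is $\alpha^{3/2+o(1)}$ and $\alpha^{25/24+o(1)}$ mean spacings, respectively. We prove that no algorithm can improve these two exponents.
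\end{abstract}

\maketitle

\section{Introduction}

The trace formula of a scaling system links the eigenvalues $w_k$ of the scaling parameter to the classical periodic orbits \cite{Gut90}. We write it as
\begin{equation}
 \sum_k d_k\,\delta(w-w_k)=\bar\varrho(w)-\frac1\pi\Re\sum_\po{\cal A}_\po\e^{-\ii s_\po w},
\end{equation}
with multiplicities $d_k$, mean density $\bar\varrho$, scaled actions $s_\po$, and amplitudes ${\cal A}_\po$. The orbit sum does not converge on the real axis. Harmonic inversion avoids it by reading the $w_k$ as the frequencies of the signal
\begin{equation}\label{signal}
 C(s)=\sum_\po{\cal A}_\po\,\delta(s-s_\po),
\end{equation}
which is available for $s\le S_{\max}$. In a chaotic system the number of orbits grows exponentially with $S_{\max}$, so the signal length is the main cost. Its natural unit is the Heisenberg length $S_H=2\pi\bar\varrho$.

Bartsch, Main, and Wunner \cite{Bar01} numerically compared four algorithms for this problem, two versions of filter-diagonalization and two of decimated signal diagonalization (Methods 1 to 4). All four lose their accuracy near the informational limit $S_{\max}=2S_H$ \cite{Man97}. Close to that limit filter-diagonalization performed best, but the best attainable accuracy remained unknown.

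Shorter signals suffice when more is known. Cross-correlation uses additional classical data \cite{Mai99}. For positive amplitudes, prolate filter-diagonalization has rigorous error bounds down to $S_H$ \cite{Str25}. For integer multiplicities, the Riemann--Siegel lookalike formula \cite{Ber90} and the transfer operator \cite{Bog92} need only $S_H/2$. To our knowledge, no published method has been shown to give individual highly excited levels from a smaller fraction of $S_H$ of the signal (\ref{signal}). For the Riemann zeros at height $T$, this length corresponds to the primes up to $\sqrt{T/2\pi}$. The recent spectral constructions of Ref.~\cite{Con25} use more primes than that. Farmer and Ryan \cite{Far14} found numerically that unexpectedly few coefficients can suffice to evaluate an $L$-function at low heights.

Our aim is to find out what can be achieved with
\begin{equation}
 S_{\max}=\left(\tfrac12-\alpha\right)S_H
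\end{equation}
at a fixed $\alpha>0$, which is less than a quarter of the length required by Methods 1 to 4. We introduce two algorithms and prove a general error bound (Theorem \ref{th1}). We then apply it to the Riemann zeros (Theorem \ref{th2}) and determine the optimal error exponent for random quantum maps (Theorem \ref{th3}).

Several ingredients come from earlier work. That the logarithm of a spectral determinant is a log-correlated field was emphasized in Ref.~\cite{Fyo12}. We locate its minima by Kistler's multiscale second moment method \cite{Kis15}, which was applied to maxima in Refs.~\cite{Arg17,Arg19}, using truncated exponentials as in Ref.~\cite{Har13}. Our upper bound for the determinant follows Soundararajan \cite{Sou09}. The small bandwidth of a block of Riemann--Siegel terms is used in Ref.~\cite{Hia11}, and the location of the roots is used to restrict unknown coefficients in Ref.~\cite{Ked08}.

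\section{Harmonic inversion of short delta function signals}

\subsection{Algorithms}

Near a reference point $w_0$ we set $x=S_H(w-w_0)$, so that the mean level spacing is $2\pi$. We also put $\tau_\po=s_\po/S_H$, $b_\po={\cal A}_\po\e^{-\ii s_\po w_0}/s_\po$, and $L=1/\alpha$. The spectral determinant $Z(x)$ is real for real $x$ and vanishes at the levels $x_k$. It has the formal expansion
\begin{equation}
 Z(x)\sim\e^{\ii(\vartheta_0+\vartheta_1x)}\exp\sum_\po b_\po\e^{-\ii\tau_\po x}
 =\e^{\ii(\vartheta_0+\vartheta_1x)}\sum_\mu F_\mu\e^{-\ii\tau_\mu x}.
\end{equation}
As in Ref.~\cite{Ber90}, the mean phase is taken as known; its slope $\vartheta_1\le\frac12$ is close to $\frac12$. The pseudo-orbit coefficient $F_\mu$ depends only on orbits with $\tau_\po\le\tau_\mu$.

The Riemann--Siegel formula is twice the real part of this series, cut at $\tau_\mu=\vartheta_1$. Terms near the cut oscillate slowly, so the part that a short signal fails to supply is a slowly varying function. To separate it, fix a smooth even function $0\le\phi\le1$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Define $K$ by $\int K(x)\e^{-\ii\xi x}dx=\phi(\xi)$. The known and the missing part of $Z$ are
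\begin{align}
 Z_0(x)&=2\sum_{\tau_\mu<\vartheta_1-\alpha}|F_\mu|\,[1-\phi(L(\vartheta_1-\tau_\mu))]
 \cos[\vartheta_0+\arg F_\mu+(\vartheta_1-\tau_\mu)x],\\
 G(x)&=\frac1L\int_{-X}^{X}K\!\left(\frac{x-u}{L}\right)Z(u)\,du .\label{G}
\end{align}
We shall also need the orbit sums
\begin{equation}
 W[c]=\sum_\po b_\po c(\tau_\po),\qquad
 H_\theta(x)=\Re W[h(\tau/\theta)\e^{-\ii\tau x}],\qquad B=\e^{H_{1/4}(0)} .
\end{equation}
The weight $h$ obeys $|h|\le1$, $|1-h(u)|\le2u$, and $h(u)=0$ for $u\ge1$. It is specified in the examples, as is the range $X$. The number $B$ measures the local size of $Z$ and is known from the signal when $\alpha<\frac14$.

\paragraph*{Method 5: Valley interpolation ~---}
Choose integers $J\ge4$ and $M\ge1$, and put $\eta=1/J$, $\lambda_j=L^{j\eta-1}$, and $\ell=L^{1-\eta}$. Compute the short orbit sum
\begin{equation}
 V(x)=\Re\sum_{\lambda_2<\tau_\po\le\lambda_{J-1}}b_\po\e^{-\ii\tau_\po x}.
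\end{equation}
In each of the $M$ cells $[(2i-1)\ell/2M,\,i\ell/M]$, $i=1,\dots,M$, find an integer $y_i$ that minimizes $V$. Let $\Pi$ denote interpolation at the $y_i$ by a polynomial of degree less than $M$. The levels are estimated by the zeros of
\begin{equation}
 Z_5=Z_0-\Pi Z_0 .
\end{equation}
The idea is that $Z$ is very small in the valleys of $V$, so that there the unknown $G$ nearly equals $-Z_0$.

\paragraph*{Method 6: Laguerre refinement ~---}
Because its zeros are real, $Z$ obeys Laguerre's inequality $ZZ''\le Z'^2$. We impose a linearized version of it. Find a real polynomial $P$ of degree less than $M$ such that
\begin{equation}\label{LP}
 {\rm sgn}(Z_5'')\,(Z_5-P)\le\frac{4Z_5'^2}{|Z_5''|}+BL^{-2}
\end{equation}
at all points of $[0,\ell]$ where $|Z_5''|\ge BL^{-7/4}$. These are linear inequalities for $M$ unknowns. The levels are estimated by the zeros of $Z_6=Z_5-P$.

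In summary, both methods complete the determinant instead of fitting exponentials. Method 5 obtains the missing information from the valleys of $Z$, and Method 6 refines it with the help of nearly degenerate levels.

\subsection{Accuracy of Method 5}

We consider an ensemble of spectra, or of reference points, that depends on a size parameter. Averages are written $\langle\cdot\rangle$, and $C$ denotes constants. All limits are taken by letting first the size and then $L$ tend to infinity. A statement holds {\em typically} if its probability tends to one in this limit. The following conditions will be verified in Sec.~\ref{ex}.

\medskip
\noindent(C0) As the size grows at fixed $L$, the following holds uniformly on bounded complex sets. The ratio $(Z-Z_0-G)/B$ tends to zero in probability, and $Z$ agrees, up to a factor tending to one, with a real entire function of genus at most one whose zeros are real.

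\medskip
\noindent(C1) For $0<\theta\le\frac14$ and real $|x|\le X$ we have $\ln|Z(x)|\le H_\theta(x)+C/\theta$. For bounded real $x$ we also have $\langle\ln|Z(x)|-H_{1/4}(x)\rangle\ge-C$.

\medskip
\noindent(C2) Let $|c(\tau)|\le\min(1,\tau/\lambda)$, and $c(\tau)=0$ for $\tau>\theta$, where $\lambda\le\theta$. For integers $1\le m\le1/2\theta$,
\[ \langle|W[c]|^{2m}\rangle\le[Cm\ln(\e\theta/\lambda)]^m . \]

\noindent(C3) There is a $\beta>0$ with the following property. For each fixed piecewise continuous $c$ with compact support in $(0,\theta]$, and each fixed polynomial $q(W)=\sum_jq_jW^j$ of degree $n\le1/2\theta$, as the size grows,
\[ \langle|q(W[c])|^2\rangle=[1+O(n\theta)]\sum_j|q_j|^2j!\,\sigma^{2j}+o(1),\qquad
 \sigma^2=\frac2\beta\int|c|^2\frac{d\tau}\tau . \]
The last condition is the diagonal approximation for short pseudo-orbits. We set $a=\sqrt{2/\beta}$ and $g=(\ln L)^{-1/2}$.

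\begin{theorem}\label{th1}
Assume (C0)--(C3). For every $\epsilon>0$ there are $J$ and $M$ such that, for each $r>0$, the following statements typically hold.

(a) $|Z_5(x)-Z(x)|\le L^{-a+\epsilon}|Z(0)|$ for $|x|\le r$.

(b) The interval $[-r,r]$ is covered by nonoverlapping discs of diameter at most $g$, in each of which $Z_5$ and $Z$ have equally many zeros.

(c) Each simple level in $[-r,r]$ that has no other level within distance $g$ lies within $L^{-a+\epsilon}$ of a zero of $Z_5$.
\end{theorem}

The proof rests on two lemmas. Suppose that $c_x$ and $\partial_xc_x$ satisfy the assumptions of (C2), up to a constant factor, for $|x|\le R$. On a unit interval, $\sup|f|$ is at most the value of $|f|$ at one end plus $\int|f'|$. The inequalities of Minkowski and Markov therefore give, for $R\ge1$,
\begin{equation}\label{tail}
 {\rm Prob}\Big(\sup_{|x|\le R}|W[c_x]|>t\Big)\le CR\left[\frac{Cm\ln(\e\theta/\lambda)}{t^2}\right]^m .
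\end{equation}

\begin{lemma}\label{env}
Let $\epsilon,r>0$, and let $J$ be large enough in terms of $\epsilon$. Typically, for real $x$:

(i) $|Z(x)|\le B(L+|x|)^{C_1}$ for $|x|\le X$, with $C_1$ independent of $\epsilon$, $J$, and $M$.

(ii) $|Z(x)|\le BL^\epsilon\e^{V(x)}$ for $|x|\le2\ell$.

(iii) $|Z(x)|>BL^{-\epsilon}$ at $x=0$, and on $[-r,r]$ outside a set of measure less than $g/2$.
\end{lemma}

\proof
(i) Take $R=L^j$, $m=\lceil\ln R\rceil$, and $\theta=1/2m$. Apply Eq.~(\ref{tail}) to $c_x=h(\tau/\theta)(\e^{-\ii\tau x}-1)$ with $\lambda=1/R$. It gives $|H_\theta(x)-H_\theta(0)|\le Cm$ on $[-R,R]$, except with probability $C/R$. By (C2), $H_\theta(0)-\ln B$ has second moment $O(\ln m)$, so it exceeds $m$ with probability $O(m^{-2}\ln m)$. The sum of these probabilities over $j\ge1$ tends to zero. Hence (C1) gives $\ln|Z(x)/B|\le C\ln R$ for $|x|\le\min(R,X)$ and all $j$. Now take the smallest $j$ with $R\ge|x|$.

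(ii) Take $m=\lceil\epsilon'\ln L\rceil$ and $\theta=1/2m$. Then $H_\theta(x)-V(x)-\ln B$ is the real part of $W[c^1_x+c^2_x+c^3]$, where
\begin{align*}
 c^1_x&=h(\tau/\theta)(\e^{-\ii\tau x}-1)\,1_{\tau\le\lambda_2},\\
 c^2_x&=[h(\tau/\theta)-1_{\tau\le\lambda_{J-1}}]\,\e^{-\ii\tau x}\,1_{\tau>\lambda_2},\\
 c^3&=h(\tau/\theta)\,1_{\tau\le\lambda_2}-h(4\tau).
\end{align*}
For $|x|\le2\ell$, Eq.~(\ref{tail}) applies to $c^1_x$ with the parameters $(\lambda_1,\lambda_2)$ and to $c^2_x$ with $(\lambda_{J-1},\theta)$. In both cases the ratio of the parameters is at most $L^\eta$. Both sums are thus uniformly at most $m$, except with probability $CL(C\eta/\epsilon')^m$. This tends to zero if $\eta$ is small enough. The sum $W[c^3]$ does not depend on $x$ and has second moment $O(\ln L)$, so it is typically at most $m$ as well. By (C1), $\ln|Z/B|\le V+Cm$. It remains to take $\epsilon'$ small.

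(iii) By (C1), $H_{1/4}(x)+4C-\ln|Z(x)|$ is nonnegative and has bounded mean. By (C2), $H_{1/4}(x)-\ln B$ has bounded second moment for $|x|\le r$. Thus $\ln|Z(x)/B|$ has bounded first absolute moment. Each $x$ is therefore exceptional with probability $O(1/\ln L)=o(g)$, and Markov's inequality applies to the measure of the exceptional set.
\eop

\begin{lemma}\label{valley}
Let $0<a'\le a$ and $\epsilon>0$, and let $J$ be large enough. For any fixed $M$, typically each cell contains at least $L^{1-(a'/a)^2-\epsilon}$ integers $x$ with $V(x)\le-(a'-\epsilon)\ln L$.
\end{lemma}

\proof
Write $V=\sum_{j=3}^{J-1}Y_j$, where $Y_j$ is the real part of the sum over $\lambda_{j-1}<\tau_\po\le\lambda_j$, and put $v=(\eta/\beta)\ln L$. Let $\Omega$ be the event that all these complex sums have modulus at most $\ln^2L$ on $[0,\ell]$. By Eq.~(\ref{tail}) with $m=\lceil\ln^2L\rceil$, it fails with a probability smaller than any power of $1/L$. For bounded real $p_j,p_j'$ and integers $x,x'\in[0,\ell]$ at distance $d$, we claim that
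\begin{equation}\label{laplace}
 \Big\langle1_\Omega\exp\sum_j[p_jY_j(x)+p_j'Y_j(x')]\Big\rangle
 =[1+o(1)]\exp\sum_j\Big[\frac v2(p_j^2+p_j'^2)+p_jp_j'\rho_j\Big],
\end{equation}
where
\[ \rho_j=\frac1\beta\int_{\lambda_{j-1}}^{\lambda_j}\cos(\tau d)\frac{d\tau}\tau,\qquad
 |\rho_j|\le\frac2{\beta\lambda_{j-1}d}. \]
Indeed, the exponent on the left is $2\Re W[c]$ for a $c$ supported in $[\lambda_2,L^{-\eta}]$, and the exponent on the right is the corresponding $\sigma^2=O(\ln L)$. Let $q$ be the Taylor polynomial of the exponential of degree $\lceil\ln^3L\rceil$. On $\Omega$ we have $|q(W)|^2=[1+o(1)]\e^{2\Re W}$. Condition (C3) gives $\langle|q|^2\rangle=[1+o(1)]\e^{\sigma^2}$ and, applied to $q^2$, $\langle|q|^4\rangle\le C\e^{4\sigma^2}=L^{O(1)}$. By the Cauchy--Schwarz inequality the complement of $\Omega$ contributes $o(1)$ to $\langle|q|^2\rangle$. This proves the claim.

Choose $p$ slightly below $\beta a'$, and $\kappa>0$ so small that $\gamma=(p^2/2+p\kappa)/\beta<(a'/a)^2\le1$. Define
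\[ \chi(x)=1_\Omega\prod_j\e^{-pY_j(x)-p^2v/2}\,1_{|Y_j(x)+pv|\le\kappa v}. \]
Each factor is at most $L^{\gamma\eta}$. Without the restrictions on the $Y_j$, the mean of $\chi$ would be $1+o(1)$. Using Eq.~(\ref{laplace}) with $p_j=-p\pm\kappa$ for one $j$ shows that each restriction removes only $O(\e^{-\kappa^2v/2})$. Thus $\langle\chi(x)\rangle=1+o(1)$.

Next consider pairs of integers in one cell. If $d\ge\ell L^{-\eta/2}$, all $\rho_j$ are $o(1)$, and $\langle\chi(x)\chi(x')\rangle\le1+o(1)$. For any other pair let $i\ge2$ be the smallest index with $\lambda_id\ge1$, or $i=J-1$ if there is no such index below $J$. Bound the factors $j\le i$ of $\chi(x')$ by $L^{\gamma\eta}$. For $j>i$ we have $\rho_j=O(1)$, so Eq.~(\ref{laplace}) gives
\[ \langle\chi(x)\chi(x')\rangle\le CL^{\gamma\eta(i-2)}. \]
Such pairs form a fraction $O(L^{-\eta/2})$ of all pairs if $i=2$, and a fraction $O(1/\ell\lambda_{i-1})=O(L^{-\eta(i-2)})$ if $i\ge3$. Since $\gamma<1$, their total contribution tends to zero.

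The average of $\chi$ over the cell therefore tends to one in mean square. As $\chi\le L^\gamma$, it is nonzero at no fewer than $\ell L^{-\gamma}/C$ integers. At each of them $V\le-(1-3\eta)(p-\kappa)\beta^{-1}\ln L$, which proves the lemma.
\eop

\noindent{\em Proof of Theorem \ref{th1}.}
Up to the negligible remainder in (C0),
\begin{equation}\label{split}
 Z_5-Z=-\Pi Z+(\Pi G-G).
\end{equation}
Lemma \ref{env}(ii) and Lemma \ref{valley} with $a'=a$ give $|Z(y_i)|\le BL^{-a+2\epsilon}$. The nodes are at least $\ell/2M$ apart, so $|\Pi Z|\le CBL^{-a+2\epsilon}$ on the complex disc $|x|\le2\ell$.

All derivatives of $K$ decay faster than any power in the strip $|{\rm Im}\,x|\le1$. Equation (\ref{G}) and Lemma \ref{env}(i) then give $|G^{(M)}|\le CBL^{C_1-M}$ on the disc. The remainder formula for interpolation yields
\begin{equation}\label{rem}
 |\Pi G-G|\le CBL^{C_1-M\eta}\le BL^{-a-3}
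\end{equation}
once $M$ is large enough. Hence
\begin{equation}\label{err}
 |Z_5-Z|\le BL^{-a+3\epsilon}\qquad(|x|\le2\ell).
\end{equation}
Together with Lemma \ref{env}(iii) this proves (a), since $\epsilon$ is arbitrary.

Call a real point good if $|Z|>BL^{-\epsilon}$ there. Every interval of length $g/2$ in $[-r-1,r+1]$ contains a good point. Let $z$ lie on the circle whose diameter joins two good points $x'$ and $x''$, and write $\Re z=tx'+(1-t)x''$. For every real $x_k$,
\[ |z-x_k|^2=t|x'-x_k|^2+(1-t)|x''-x_k|^2\ge|x'-x_k|^{2t}|x''-x_k|^{2-2t}. \]
The product representation in (C0) gives $|Z(z)|\ge BL^{-\epsilon}/2$. Rouch\'e's theorem, applied between consecutive good points, proves (b).

For (c), choose good points on either side of $x_k$, at distances between $g/2$ and $g$. Between them $\ln|Z(x)/(x-x_k)|$ is concave up to $o(1)$, so $|Z(x)|\ge BL^{-\epsilon}|x-x_k|$. By Eq.~(\ref{err}), $Z_5$ changes sign within $2L^{-a+4\epsilon}$ of $x_k$.
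\eop

\section{Examples and discussion}\label{ex}

We begin with the two examples of Ref.~\cite{Bar01}, which behave in opposite ways. We then turn to quantum maps, for which the best possible accuracy can be determined.

\subsection{Harmonic oscillator}

The levels $w_n=n+\frac12$ have $S_H=2\pi$. The spectra $w_n+(-1)^nu$ with $|u|<\frac12$ have the same mean counting function and period two, so their signals have peaks only at multiples of $\pi$. For $s<S_H/2$ they cannot be told apart, and no algorithm can determine $u$. Thus a result like Theorem \ref{th1} cannot hold for all spectra. It depends on the fluctuations described by (C3), which the oscillator lacks.

\subsection{Zeros of Riemann's zeta function}

Here the orbits are the prime powers, with $s_\po=j\ln p$ and ${\cal A}_\po=p^{-j/2}\ln p$. The determinant is Hardy's function $\e^{\ii\vartheta(w)}\zeta(\frac12+\ii w)$, where $\vartheta$ is the Riemann--Siegel phase. We take $w_0$ uniformly distributed in $[T/2,T]$, and set $S_H=\ln(T/2\pi)$, $\vartheta_0=\vartheta(w_0)$, $\vartheta_1=\vartheta'(w_0)/S_H$, $X=T^{1/5}$, and $h(u)=(1-u)\e^{-u}$ for $u\le1$. The pseudo-orbits are the integers $n$, with $F_n=n^{-1/2-\ii w_0}$.

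\begin{theorem}\label{th2}
Assume the Riemann hypothesis. Then Theorem \ref{th1} holds for Hardy's function with $a=1$. In particular, for every $\epsilon>0$ there is an $\alpha>0$ such that, for all large $T$, Method 5 uses only the primes up to $T^{1/2-\alpha}$ and locates all but a fraction $\epsilon$ of the zeros in $[T/2,T]$ to within $\epsilon$ mean spacings.
\end{theorem}

\proof
(C0) The approximate functional equation \cite[Sec.~4.15]{Tit86} gives
\[ Z=2\sum_{n\le\sqrt{w_0/2\pi}}n^{-1/2}\cos[\vartheta(w)-w\ln n]+O(T^{-1/4}) \]
for $|\Re x|\le X$ and bounded ${\rm Im}\,x$. Linearizing $\vartheta$ costs $O(T^{1/4}X^2/T)$, which is smaller. On the resulting trigonometric sum, the convolution (\ref{G}) multiplies each term by $\phi(L(\vartheta_1-\tau_n))$, with a negligible error from $|u|>X$. Thus $Z-Z_0-G=O(T^{-1/4})$. This is $o(B)$ in probability, because $\langle\ln^2B\rangle=O(\ln\ln T)$ by (C2). Moreover, $Z$ is Riemann's function $\Xi(w)$ times a factor that is real on the real axis and whose logarithm has second derivative $O(1/T)$.

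(C1) Under the Riemann hypothesis, the main Proposition of Ref.~\cite{Sou09}, with its parameter set to one, states that for large $w$ and $2\le y\le w^2$,
\[ \ln|\zeta(\tfrac12+\ii w)|\le\Re\sum_{p^j\le y}\frac{h(j\ln p/\ln y)}{j\,p^{j(1/2+\ii w)}}
 +\frac{\ln w}{\ln y}+O\Big(\frac1{\ln y}\Big). \]
We take $y=\e^{\theta S_H}$. If $y<2$, the trivial bound $|Z|\le T$ suffices. The mean of $\ln|Z(x)|$ is $O(T^{-1}\ln T)$ by Littlewood's lemma \cite[Sec.~9.15]{Tit86}. The mean of $H_{1/4}(x)$ is $o(1)$ by termwise integration.

(C2) Lemma 3 of Ref.~\cite{Sou09} bounds the $2m$th moment of $\sum_{p\le y}c_pp^{-1/2-\ii w}$ by $Cm!\,(\sum|c_p|^2/p)^m$ when $y^m\le T/\ln T$. By Mertens' estimates, the sum in this bound is $O(\ln(\e\theta/\lambda))$. The same lemma at height $2w$ handles the squares of primes, and the higher powers contribute $O(1)$.

(C3) The function $q(W[c])$ is a Dirichlet polynomial of length at most $T^{1/2}$. By the mean value theorem \cite{Mon74}, its mean square is asymptotically unchanged when the $p^{-\ii w_0}$ are replaced by independent uniform phases. Since $c$ vanishes near zero, the proper prime powers drop out in the limit, and the coefficients of the primes tend to zero uniformly. The moments therefore converge to those of a complex Gaussian with variance $\lim\sum_p|c(\tau_p)|^2/p=\int|c|^2d\tau/\tau$. Thus $\beta=2$.

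Finally, the number of zeros in the window $|x|\le r$ has bounded second moment \cite{Mon73}. By the Cauchy--Schwarz inequality, the atypical windows contain a vanishing fraction of the zeros. The last assertion now follows from Theorem \ref{th1}(b).
\eop

For comparison, the informational limit of Methods 1 to 4 corresponds to the primes up to $(T/2\pi)^2$. Theorem \ref{th2} concerns the length of the signal. It does not compete with algorithms that save running time by exploiting the arithmetic of the full Riemann--Siegel sum.

\subsection{Quantum maps}

Let the unitary $N\times N$ matrix $U$ have eigenphases $\varphi_k$ with density proportional to $|\Delta|^\beta$, where $\Delta=\prod_{j<k}(\e^{\ii\varphi_j}-\e^{\ii\varphi_k})$. The circular orthogonal and unitary ensembles are the cases $\beta=1$ and $\beta=2$. The signal has peaks at the integers $n$ with amplitudes $-t_n=-{\rm tr}\,U^n$, and $S_H=N$. With $w_0=0$ and $x_k=N\varphi_k$,
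\[ Z(x)=\prod_k2\sin\frac{x-x_k}{2N}. \]
Here $\vartheta_1=\frac12$, and $\det U$ fixes $\vartheta_0$ up to an irrelevant sign of $Z$. We take $X=\infty$ and $h(u)=(1-u)^2$ for $u\le1$.

Condition (C0) holds exactly. For (C1), note that $f(u)=[1-h(u)]/u$ is convex and decreases from 2 to 0. Hence $1+\sum_{n\ge1}f(n/\theta N)\cos n\psi\ge0$ \cite[Sec.~V.1]{Zyg59}. Summing over the levels gives $\ln|Z|\le H_\theta+1/\theta$. Both $\ln|Z|$ and $H_\theta$ have mean zero by rotation invariance.

For (C2) and (C3) we use Sec.~4.1 of Ref.~\cite{Jia15}. The Jack polynomials, indexed by Young diagrams, form a basis of the polynomials in the $t_n$. They are orthogonal both in our ensemble and when the $t_n$ are replaced by independent complex Gaussians of variance $2n/\beta$. The ratio of the two squared norms is
\[ \prod_{(i,j)}\Big(1-\frac{2/\beta-1}{N+2j/\beta-i}\Big), \]
taken over the boxes of the diagram, or zero if the diagram has more than $N$ rows. For at most $n\theta N\le N/2$ boxes the ratio is $1+O(n\theta)$. This gives (C2) and (C3), so Theorem \ref{th1} holds for every $\beta>0$. For $\beta\le2$ the ratio never exceeds one. Applying this to the exponential series gives
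\begin{equation}\label{gauss}
 \Big\langle\exp\Re\sum_nc_nt_n\Big\rangle\le\exp\frac1{2\beta}\sum_nn|c_n|^2
\end{equation}
for summable $c_n$.

\begin{theorem}\label{th3}
Let $1\le\beta\le2$ and $\epsilon,r>0$, and put
\[ \nu=\frac2{\beta+1}+\frac{\beta+1}{4\beta}. \]

(a) For suitable $J$ and $M$, the inequalities (\ref{LP}) typically have a solution, and for every solution each level in $[-r,r]$ lies within $L^{-\nu+\epsilon}$ of a zero of $Z_6$. Conversely, each zero of $Z_6$ in $[-r,r]$ lies that close to a level.

(b) Let $\hat x\in[-r,r]$ be any estimate computed from $\det U$ and the traces $t_n$ with $n\le(\frac12-\alpha)N$. Then typically no level lies within $L^{-\nu-\epsilon}$ of $\hat x$.
\end{theorem}

Both parts are governed by the smallest extrema of $Z$. Number the levels consecutively, starting from the origin. Let $\xi_k$ be the extremum in the gap $(x_k,x_{k+1})$, and put $z_k=|Z(\xi_k)|$.

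\begin{lemma}\label{crit}
Let $1\le\beta\le2$ and $\epsilon>0$. There is a $p\in(0,2)$ such that, for $J$ large enough and any fixed $M$, the following statements typically hold.

(i) For all $R=2^jL\le2\pi N$ with $j\ge0$, the sum of $(B/z_k)^p$ over $|\xi_k|\le\min(R,\pi N)$ is at most $R^{p(\nu+\epsilon)}$.

(ii) Each cell contains both a maximum and a minimum of $Z$ with $z_k\le BL^{-\nu+\epsilon}$ and $x_{k+1}-x_k\le1$.

(iii) The levels in any given bounded interval are more than $g$ apart.
\end{lemma}

\proof
Equation (\ref{gauss}), applied to minus the sum of a smooth bump over the levels, shows that an interval of length $\Lambda\le\pi N$ is empty with probability at most $C\e^{-\Lambda/C}$.

(i) By this bound, typically all gaps with $|\xi_k|\le R$ lie in $[-3R,3R]$, for all the given $R$. Consider a gap $(y,y')$ of width $d$, and let $Z^\circ$ be the product over the other $N-2$ levels. Since $\ln|Z^\circ|$ is concave on the gap, evaluation at the midpoint gives
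\[ z_k\ge C^{-1}(d/N)^2|Z^\circ(y)Z^\circ(y')|^{1/2}. \]
Define $Q=\prod_k|1-\e^{(\ii x_k-R)/N}|$, and $Q^\circ$ likewise without the pair, so that $Q\le C(R/N)^2Q^\circ$.

The normalization integral of the ensemble is $(2\pi)^N\Gamma(1+\beta N/2)/\Gamma(1+\beta/2)^N$. The mean of a sum of nonnegative terms $\Phi$ over pairs of levels is therefore at most
\begin{equation}\label{pair}
 CN^{-2\beta}\iint|y-y'|^\beta\,\big\langle|Z^\circ(y)Z^\circ(y')|^\beta\,\Phi\big\rangle_{N-2}\,dy\,dy' .
\end{equation}
Take $0\le p<(\beta+1)/2$ and $q=2\beta-p>0$. We have $|Z^\circ(y)|\le C\prod|1-\e^{[\ii(x_k-y)-1]/N}|$, so Eq.~(\ref{gauss}) gives
\begin{equation}\label{mom}
 \big\langle|Z^\circ(y)|^q(Q^\circ)^p\big\rangle_{N-2}
 \le CN^{q^2/2\beta}(N/R)^{(2pq+p^2)/2\beta}=CN^{2\beta}R^{p^2/2\beta-2p}.
\end{equation}
Insert the bounds on $z_k$ and $Q$ into Eq.~(\ref{pair}), and use $2|Z^\circ(y)Z^\circ(y')|^{q/2}\le|Z^\circ(y)|^q+|Z^\circ(y')|^q$. For the gaps in $[-3R,3R]$ we find
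\[ \Big\langle\sum(Q/z_k)^p\Big\rangle\le CR^{1+p^2/2\beta}\int_0^{6R}y^{\beta-2p}dy
 \le CR^{1+p^2/2\beta+(\beta+1-2p)}. \]
As $p\to(\beta+1)/2$, the exponent divided by $p$ tends to $\nu$. Also, $\ln(Q/B)=\Re W[\e^{-\tau R}-h(4\tau)]$. By Eq.~(\ref{gauss}), its modulus exceeds $\epsilon'\ln R$ with probability at most $2R^{-\epsilon'^2/C}$. Markov's inequality and summation over $j$ prove (i).

(iii) Equations (\ref{pair}) and (\ref{mom}) with $p=0$ bound the mean number of pairs within distance $g$ by $Cg^{\beta+1}$.

(ii) Put $a'=(\beta+1)/2\beta$. Then $a'<a$, $a'<\nu$, and
\begin{equation}\label{id}
 1-(a'/a)^2=(\beta+1)(\nu-a')/2 .
\end{equation}
Take $\epsilon$ small and $\eta\le\epsilon$, and set
\[ \Lambda=L^{\eta/2},\qquad D=(a'-\epsilon)\ln L,\qquad d_0=L^{-(\nu-a')/2+3\epsilon}. \]
Typically every interval of length $\Lambda/4$ in $[0,2\ell]$ contains a level, and $|V'|\le L^{-\eta}\ln L$ there by Eq.~(\ref{tail}). By Lemma \ref{valley}, a given cell then typically contains at least $n_0=L^{1-(a'/a)^2-\epsilon}/C\Lambda$ gaps with even index $k$, width at most $\Lambda$, and $V(x_k)\le1-D$. Let ${\cal E}$ be the event that all this holds, but no even gap in the cell has both width at most $d_0$ and $V(x_k)\le3-D$.

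For a spectrum in ${\cal E}$, select one of these $n_0$ gaps. Move the end point at which $|Z^\circ|$ is smaller towards the other, until the width is some $d\in(0,d_0)$. By the concavity of $\ln|Z^\circ|$, the probability density is multiplied by at least $(d/\Lambda)^\beta$. The move changes $V$ by at most $\Lambda\lambda_{J-1}=o(1)$ everywhere and leaves the other even gaps unchanged. In the new spectrum the selected gap is therefore the only even gap in the cell with width at most $d_0$ and $V(x_k)\le2-D$.

The old spectrum is thus determined by the new one, the choice of end point, and the old width. Exchanging the old and new widths preserves Lebesgue measure. Integration over all moves gives
\[ {\rm Prob}({\cal E})\,n_0\int_0^{d_0}(y/\Lambda)^\beta dy\le2\Lambda . \]
By Eq.~(\ref{id}), ${\rm Prob}({\cal E})\le C\Lambda^4L^{-5\epsilon}\to0$. The same argument applies to the odd gaps, in which $Z$ has the opposite sign.

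Each cell therefore typically contains gaps of both signs with width at most $d_0$ and $V(x_k)\le3-D$. Since $Z$ has frequencies in $[-\frac12,\frac12]$, we have $Z''=K''*Z$. Use Lemma \ref{env}(ii) within distance $\Lambda$ of the gap and Lemma \ref{env}(i) beyond it. This gives $|Z''|\le CBL^{-a'+2\epsilon}$ on the gap, and hence $z_k\le CBL^{-\nu+8\epsilon}$. As $\epsilon$ is arbitrary, (ii) follows.
\eop

\noindent{\em Proof of Theorem \ref{th3}(a).}
Take $\epsilon$ and $\eta$ small. Since $a\ge1$, Eq.~(\ref{err}) and Cauchy's estimates give
\[ |Z_5'-Z'|\le BL^{-1.9},\qquad|Z_5''-Z''|\le BL^{-2.8} \]
on $[0,\ell]$. Put $P_*=-\Pi Z$. By Eqs.~(\ref{split}) and (\ref{rem}), $|Z_5-P_*-Z|\le BL^{-3}$ for $|x|\le2\ell$.

Where $|Z_5''|\ge BL^{-7/4}$, the derivative $Z''$ has the same sign as $Z_5''$ and at least half its modulus. Laguerre's inequality gives
\[ {\rm sgn}(Z_5'')\,Z\le\frac{Z'^2}{|Z''|}\le\frac{4Z_5'^2}{|Z_5''|}+4BL^{-2.05}. \]
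Thus $P_*$ solves Eq.~(\ref{LP}).

Now let $P$ be any solution, and let $\xi_k$ be a maximum from Lemma \ref{crit}(ii). There
\[ |Z''|=z_k\sum_j\Big[2N\sin\frac{\xi_k-x_j}{2N}\Big]^{-2}\ge z_k\ge BL^{-\nu-\epsilon} \]
by Lemma \ref{crit}(i). Since $\nu\le\frac32$, Eq.~(\ref{LP}) is imposed at $\xi_k$. As $|Z_5'(\xi_k)|\le BL^{-1.9}$, it implies $(Z_5-P)(\xi_k)\ge-2BL^{-2}$. Therefore $(P_*-P)(\xi_k)\ge-2BL^{-\nu+\epsilon}$.

At the minimum in the same cell we obtain $P_*-P\le2BL^{-\nu+\epsilon}$ in the same way. By continuity, $|P_*-P|\le2BL^{-\nu+\epsilon}$ at some point of each cell. Interpolation at these $M$ points gives $|Z_6-Z|\le CBL^{-\nu+\epsilon}$ for $|x|\le2\ell$. The proofs of Theorem \ref{th1}(b) and (c) now apply to $Z_6$, and Lemma \ref{crit}(iii) excludes close pairs.
\eop

\noindent{\em Proof of Theorem \ref{th3}(b).}
Consider the real function
\[ G_0(x)=\frac LN\sum_n\phi\big(2L(\tfrac12-\tfrac nN)\big)\,\e^{\ii(1/2-n/N)x}. \]
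Adding a multiple of $G_0$ to $Z$ changes none of the data. By Poisson summation, $G_0\ge\frac12$ on $[-r,r]$ and $|G_0|\le C(1+|x|/L)^{-3}$ for $|x|\le\pi N$. Put $u_1=BL^{-\nu-\epsilon/2}$. Typically
\begin{equation}\label{good}
 \sum_k\Big(\frac{u_1G_0(\xi_k)}{z_k}\Big)^2\le\frac12,\qquad
 \sup_{|x|\le r+1}|Z'|\le BL^{\epsilon/4}.
\end{equation}
For the first bound, Lemma \ref{crit}(i) with $\epsilon/4$ shows that the sum of the $p$th powers tends to zero, and $p<2$. The second follows from $Z'=K'*Z$ and Lemma \ref{env}(i), with $L$ replaced by a small power of $L$.

The Jacobian of the map from roots to coefficients is $|\Delta|$. At fixed $\vartheta_0$, the coefficients of $Z$ thus have density proportional to $|\Delta|^{\beta-1}$ on the set where all zeros are real. Factorizing $Z'$ over its zeros $\xi_k$ shows that
\[ |\Delta|^2\propto\prod_k|Z'(x_k)|\propto\prod_kz_k . \]
Condition on $\vartheta_0$ and on all linear coordinates of $Z$ except the coordinate $u$ along $G_0$. This fixes $\hat x$ and $B$. Let $f(u)$ be the conditional density.

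Suppose that Eq.~(\ref{good}) holds at $u$, and let $0\le t\le u_1$. The functions $Z\pm tG_0$ still alternate in sign at the $\xi_k$, so their zeros are real. Their $k$th extrema have modulus at least $|Z(\xi_k)\pm tG_0(\xi_k)|$. Hence
\[ f(u+t)f(u-t)\ge f(u)^2\prod_k\Big[1-\frac{t^2G_0(\xi_k)^2}{z_k^2}\Big]^{(\beta-1)/2}\ge\frac{f(u)^2}2 . \]
It follows that $f(u+t)+f(u-t)\ge f(u)$, and integration over $t$ gives $f(u)\le1/u_1$.

If in addition a level lies within $L^{-\nu-\epsilon}$ of $\hat x$, then $|Z(\hat x)|\le u_1L^{-\epsilon/4}$. This confines $u$ to an interval of length $4u_1L^{-\epsilon/4}$. The probability that Eq.~(\ref{good}) holds and the estimate succeeds is therefore at most $4L^{-\epsilon/4}$.
\eop

In the orthogonal and unitary ensembles, the exponents guaranteed for Method 5 are $\sqrt2$ and $1$. The optimal values, attained by Method 6, are $3/2$ and $25/24$. The valleys alone thus account for most of the attainable accuracy, and close pairs of levels supply the rest.

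\section{Conclusion}

We have given two algorithms for $\delta$ function signals that are shorter than half the Heisenberg length by a fixed fraction $\alpha$ of that length. Under the Riemann hypothesis, they reduce the range of primes needed to locate most zeros to a prescribed accuracy by a power of the height. For the circular ensembles with $1\le\beta\le2$, the question of which method is best has a definite answer in this regime. Method 6 has error $\alpha^{\nu+o(1)}$, and no estimate based on the same data has a better exponent.

The results are asymptotic, with the size taken large before $\alpha$ is taken small. We have not optimized the constants or made numerical tests. Unlike Methods 1 to 4, the algorithms use the mean phase and the fact that the multiplicities are integers. Their guarantees hold for most levels rather than for all, and the oscillator shows that some assumption on the spectrum is necessary.

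Two questions remain open. We do not know whether the Riemann zeros share the optimal exponent $25/24$ of the unitary ensemble, which would depend on their small gaps. We also have not verified conditions (C0)--(C3) for a specific chaotic Hamiltonian, where the semiclassical error of the trace formula would have to be controlled as well.

\end{document}
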